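# Short proofs of the Chen–He theorems on $C_\sigma$-unique dcpos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and He characterized the dcpos that are determined by their lattices of Scott-closed sets, and settled three open problems about them. We give simpler proofs of all four results at full strength. The characterization follows from one closure argument inside the sobrification, which also proves the reflection theory that the original proof imports. The two counterexamples, originally built by recursion, are replaced by explicit formulas.

## 1. Introduction

Directed sets and irreducible sets are nonempty, and $\mathbb N=\{1,2,\dots\}$. For a dcpo $D$, let $\Sigma D$ be its Scott space and $\Gamma(D)$ its lattice of Scott-closed sets. Call $D$ *sober* if $\Sigma D$ is sober. Call $D$ *$C_\sigma$-unique* if $\Gamma(D)\cong\Gamma(Q)$ implies $D\cong Q$ for every dcpo $Q$. A *sub-dcpo* is a subset closed under directed suprema.

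A Scott-continuous map $e:A\to B$ is *2-equable* if $e^{-1}:\Gamma(B)\to\Gamma(A)$ is bijective, and hence an order isomorphism. A sub-dcpo is 2-equable if its inclusion is. The class $\mathcal R_2$ consists of the dcpos $C$ for which precomposition with every 2-equable $e:A\to B$ is an order isomorphism $[B\to C]\to[A\to C]$ between the posets of Scott-continuous maps. We write $L_2D$ for the reflection of $D$ into $\mathcal R_2$; its existence is proved below.

For a sub-dcpo $P\subseteq D$, consider the following conditions, where the bar denotes closure in the ambient space $\Sigma D$:

$$\overline{P\cap{\downarrow}x}={\downarrow}x\quad\text{for every point }x\text{ of the ambient space},\tag{SD}$$

$$\overline A\cap P=\operatorname{cl}_{\Sigma P}(A)\quad\text{for every }A\subseteq P.\tag{SC}$$

The main theorem of Chen and He [2] is the following characterization.

**Theorem A** ([2, Theorems 3.2 and 3.7]). *A sub-dcpo is 2-equable if and only if it satisfies (SD) and (SC). For a dcpo $D$, the following are equivalent.*

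1. *$D$ is $C_\sigma$-unique.*
2. *$L_2D$ has no proper 2-equable sub-dcpo.*
3. *$D\in\mathcal R_2$, and no proper sub-dcpo of $D$ satisfies (SD) and (SC).*

Their other three main results are as follows. Domination and Johnstone's dcpo $\mathbb J$ are recalled in Section 4.

**Theorem B** ([2, Theorems 4.3, 4.6 and 4.7]). *The following dcpos are $C_\sigma$-unique:*

1. *every dcpo whose principal ideals are dominated and in which each point is a directed supremum of points $b$ with ${\downarrow}b$ $C_\sigma$-unique;*
2. *every product of dcpos in which principal ideals are quasicontinuous and each point lies above a minimal point;*
3. *every power $\mathbb J^I$.*

**Theorem C** ([2, Theorem 6.11]). *There are a sober countable frame $F$ and a countable dcpo $Q$ with $\Gamma(F)\cong\Gamma(Q)$ and $F\not\cong Q$.*

**Theorem D** ([2, Theorem 5.12]). *There is a countable dcpo $K$ such that $K$ and $(0,1]$ are sober and $C_\sigma$-unique, while $K\times(0,1]$ is sober and has a proper countable 2-equable sub-dcpo. In particular, the product is not $C_\sigma$-unique.*

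### Previous work

Ho and Zhao [7] asked whether $\Gamma(D)$ always determines $D$. Ho, Goubault-Larrecq, Jung and Xi [6] gave a counterexample. Zhao and Xu [11, 10] proved uniqueness for quasicontinuous dcpos and for $\mathbb J$, and proved Theorem B(1) with "sober" in place of "dominated".

To my knowledge, the proofs in [2] are the only previous proofs of Theorems A–D. The deduction of Theorem A there is short, but it rests on five results quoted from He, Lyu, Chen and Kou [5]:

- the reflection $L_2$ exists and has 2-equable units, by a theorem of Battenfeld, Keimel and Streicher [1];
- 2-equable maps out of members of $\mathcal R_2$ are isomorphisms;
- members of $\mathcal R_2$ with isomorphic lattices $\Gamma$ are isomorphic;
- $C_\sigma$-unique dcpos belong to $\mathcal R_2$;
- sober dcpos belong to $\mathcal R_2$.

The concrete description of $L_2D$ in [5] uses a transfinite iteration.

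### What is new

The theorems are due to Chen and He. The contributions here are the simpler proofs and the new witnesses for Theorems C and D.

| Theorem | Proof in [2] | Proof here |
|---|---|---|
| A | The five results above | One closure argument (Proposition 3) |
| B | An isomorphism built in three steps, using $\prec$-compactness and strong completeness from [6] | Section 3 applied to principal ideals |
| C | Down-sets of Rado's order, a recursive construction with certificates for its points, and the sobriety theorem of [9] | One chain, a subset defined by two equations, and a direct sobriety lemma |
| D | A second recursive construction and two sobriety proofs | One formula and the same sobriety lemma |

No result of [1, 2, 5, 6, 9] is assumed. Theorems A, C and D use only textbook facts. Theorem B(2) and B(3) also use older published facts, stated where they are needed.

Several ideas are borrowed. Placing two dcpos in a common sobrification and enlarging both to a third is the method of [5, Section 5]. Generating a sub-dcpo there is the familiar $d$-closure [8]. Proposition 6 follows the outline of [11]. From [2] I keep the dcpo $K$ and the criterion for its uniqueness, finite-coordinate truncation, directed lifting, and the use of finite supports with two coordinates moving in opposite directions.

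## 2. Models

Spaces carry their specialization order, so ${\downarrow}x$ is the closure of $x$. A *$d$-space* is a $T_0$ space that is a dcpo in this order and whose closed sets are Scott closed. We use these textbook facts [3, 4].

- **(F1)** Sober spaces and Scott spaces of dcpos are $d$-spaces. Continuous maps between $d$-spaces preserve directed suprema. Closed subspaces of sober spaces are sober.
- **(F2)** Every $T_0$ space $Y$ is a subspace of a sober space, its sobrification, whose closed sets correspond bijectively to those of $Y$ by restriction.
- **(F3)** If $X$ is sober, then $g\mapsto g^{-1}$ is an order isomorphism from the continuous maps $Y\to X$ onto the frame homomorphisms $\mathcal O(X)\to\mathcal O(Y)$, both ordered pointwise. In particular, sober spaces with isomorphic lattices of closed sets are homeomorphic.

**Definition.** A *model* of a $d$-space $X$ is a sub-dcpo $P\subseteq X$ such that $G\mapsto G\cap P$ is a bijection from the closed sets of $X$ onto $\Gamma(P)$.

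This bijection preserves intersections, so it is an order isomorphism. The models of $\Sigma D$ are exactly the 2-equable sub-dcpos of $D$.

**Lemma 1.** *A sub-dcpo $P$ of a $d$-space $X$ is a model if and only if it satisfies (SD) and (SC) in $X$.*

*Proof.* Traces of closed sets are Scott closed in $P$. So (SC), which says that $\Sigma P$ is a subspace of $X$, means that restriction is surjective. If restriction is injective, then (SD) holds, because its two sides have the same trace on $P$. Conversely, (SD) gives $G=\overline{G\cap P}$ for every closed $G$, so restriction is injective. ∎

**Lemma 2.** *Every dcpo $Q$ is a model of the sobrification of $\Sigma Q$. If $D$ is a model of a sober space $X$, then $\Gamma(Q)\cong\Gamma(D)$ if and only if $Q$ is isomorphic to a model of $X$.*

*Proof.* The first assertion follows from (F1) and (F2). If $\Gamma(Q)\cong\Gamma(D)$, then by (F3) the sobrification of $\Sigma Q$ is homeomorphic to $X$. A homeomorphism carries $Q$ to a model of $X$. The converse is immediate. ∎

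## 3. The characterization

**Proposition 3.** *If a sober space $X$ has a model, then it has a greatest model $M$, and $M\in\mathcal R_2$.*

*Proof.* Call a continuous map $g:\Sigma B\to X$ *admissible* if there is a 2-equable map $e:A\to B$ such that $g(e(A))$ lies in some model. Let $M$ be the smallest sub-dcpo of $X$ containing the images of all admissible maps. The inclusion of any model is admissible, with $e$ the identity. Hence $M$ contains every model, and in particular satisfies (SD).

To prove (SC), let $C\in\Gamma(M)$ and put $C'=\overline C\cap M\in\Gamma(M)$. We show that $C=C'$.

*The two sets agree on every model $P$.* Since $C\cap P\in\Gamma(P)$, we have $C\cap P=G\cap P$ for some closed $G\subseteq X$. For $c\in C$ we have $P\cap{\downarrow}c\subseteq C\cap P\subseteq G$, so $c\in G$ by (SD) for $P$. Thus $\overline C\subseteq G$, and $C'\cap P=C\cap P$.

*They agree on the image of every admissible $g$.* By (F1), $g^{-1}(C)$ and $g^{-1}(C')$ are Scott closed in $B$. By the previous step, they have the same preimage under $e$. They are therefore equal.

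*They agree on $M$.* The set on which they agree is $C\cup(M\setminus C')$. It is a sub-dcpo, since a directed subset of it either lies in $C$ or meets $M\setminus C'$, which is an upper set of $M$. By minimality it equals $M$.

So $M$ is the greatest model. Now let $e:A\to B$ be 2-equable. By (F3), $g\mapsto g\circ e$ is an order isomorphism from the continuous maps $\Sigma B\to X$ onto the continuous maps $\Sigma A\to X$. If $g\circ e$ takes values in the model $M$, then $g$ is admissible, so $g$ also takes values in $M$. Since $\Sigma M$ is a subspace of $X$, the isomorphism restricts to $[B\to M]\cong[A\to M]$. ∎

**Corollary 4.** *Let $D$ be a model of a sober space $X$, and let $M$ be the greatest model.*

- *(a) The models of $X$ are the 2-equable sub-dcpos of $M$.*
- *(b) The inclusion $D\hookrightarrow M$ is the reflection of $D$ into $\mathcal R_2$. Thus $L_2D\cong M$.*
- *(c) $D\in\mathcal R_2$ if and only if $D=M$.*
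- *(d) $D$ is $C_\sigma$-unique if and only if it is the only model of $X$.*

*Proof.* (a) Every model lies in $M$, and restriction identifies the closed sets of $X$ with $\Gamma(M)$.

(b) The inclusion is 2-equable and $M\in\mathcal R_2$. The universal property is then the definition of $\mathcal R_2$.

(c) If $D\in\mathcal R_2$, then $\mathrm{id}_D$ extends to a Scott-continuous map $r:M\to D$. As maps into $M\in\mathcal R_2$, both $r$ and $\mathrm{id}_M$ extend the inclusion of $D$. Hence $r=\mathrm{id}_M$ and $D=M$. The converse is part of Proposition 3.

(d) If $D$ is $C_\sigma$-unique, every model $P$ satisfies $P\cong D\cong M$. Hence $P\in\mathcal R_2$, and $P=M$ by (c). The converse follows from Lemma 2. ∎

**Proof of Theorem A.** The first assertion is Lemma 1. Let $X$ be the sobrification of $\Sigma D$. Each of the three conditions says that $X$ has exactly one model: the first by (d), the second by (a) and (b), and the third by (a), (c) and Lemma 1. ∎

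We record one consequence for later use.

**Corollary 5.** *Let $D$ be a sober dcpo such that ${\downarrow}S$ is Scott closed for every sub-dcpo $S$. Then $D$ is $C_\sigma$-unique. In particular, finite posets are $C_\sigma$-unique.*

*Proof.* Let $P$ be a model of $\Sigma D$ and let $x\in D$. The set ${\downarrow}(P\cap{\downarrow}x)$ is closed, so it contains $x$ by (SD). Thus $x\le p\le x$ for some $p\in P$. Hence $P=D$, and Corollary 4(d) applies. ∎

## 4. Local reconstruction and Johnstone's dcpo

**Proposition 6.** *Suppose that every principal ideal of a dcpo $D$ belongs to $\mathcal R_2$, and that every point is a directed supremum of points $b$ with ${\downarrow}_Db$ $C_\sigma$-unique. Then $D$ is $C_\sigma$-unique.*

*Proof.* Let $P$ be a model of the sobrification $X$ of $\Sigma D$, and let $x\in D$. The Scott-closed subsets of $P\cap{\downarrow}_Xx$ are the Scott-closed subsets of $P$ contained in it. So $P\cap{\downarrow}_Xx$ is a model of the sober space ${\downarrow}_Xx$. For the same reason, so is ${\downarrow}_Dx$.

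If ${\downarrow}_Dx$ is $C_\sigma$-unique, these two models coincide by Corollary 4(d), so $x\in P$. Taking directed suprema gives $D\subseteq P$.

For every $x\in D$, Corollary 4(c) gives $P\cap{\downarrow}_Xx\subseteq{\downarrow}_Dx$. So the sub-dcpo $D$ is a lower set of $P$, and is therefore closed in the subspace $\Sigma P$ of $X$. Since $D$ is dense in $X$, we get $D=P$. Apply Corollary 4(d). ∎

Every sober dcpo $D$ is the greatest model of $\Sigma D$, so it belongs to $\mathcal R_2$. Also, $\mathcal R_2$ is closed under products, because $[B\to\prod_iC_i]\cong\prod_i[B\to C_i]$ naturally in $B$. Hence *every product of sober dcpos belongs to $\mathcal R_2$*.

**Proof of Theorem B.** (1) By Proposition 6, it suffices to show that every dominated dcpo $D$ belongs to $\mathcal R_2$. Let $X$ be the sobrification of $\Sigma D$; as a poset, it consists of the irreducible Scott-closed subsets of $D$. By definition [6], $D$ is *dominated* if ${\downarrow}_X(D\cap{\downarrow}_Xa)$ is Scott closed in the dcpo $X$ for every $a\in X$.

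Take $a$ in the greatest model $M$. The trace of that set on $M$ is closed in the subspace $\Sigma M$ and contains $D\cap{\downarrow}_Xa$. By (SD) for $D$, it contains $a$. Thus $a\le d\le a$ for some $d\in D$, and $D=M\in\mathcal R_2$.

(2) We use three published facts. Quasicontinuous dcpos are sober [3, Proposition III-3.7], are $C_\sigma$-unique [11, Lemma 3.8], and are closed under finite products [10, Remark 3.11(i)].

Principal ideals of the product are products of sober dcpos, so they belong to $\mathcal R_2$. Given a point $x$, choose minimal points $r_i\le x_i$. For a finite set $H$ of indices, let $x^H$ agree with $x$ on $H$ and with $r$ elsewhere. These points form a directed family with supremum $x$. Each ${\downarrow}x^H\cong\prod_{i\in H}{\downarrow}x_i$ is quasicontinuous, hence $C_\sigma$-unique. Apply Proposition 6.

(3) Johnstone's dcpo is $\mathbb J=\mathbb N\times(\mathbb N\cup\{\infty\})$, with
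$$(m,n)\le(m',n')\iff(m=m'\text{ and }n\le n')\ \text{ or }\ (n'=\infty\text{ and }n\le m').$$
It is well known that its proper irreducible Scott-closed subsets are principal (see [11]). So its principal ideals are sober, and those of $\mathbb J^I$ belong to $\mathcal R_2$.

Let $x=((m_i,n_i))_{i\in I}$. For finite $H\subseteq I$ and $k\in\mathbb N$, replace $n_i$ by $\min(n_i,k)$ for $i\in H$, and by $1$ for $i\notin H$. The resulting points have finite principal ideals and form a directed family with supremum $x$. Apply Corollary 5 and Proposition 6. ∎

## 5. Restricted products of chains

Let $(L_j)$ be a family of nonempty chains, each a dcpo. Each $L_j$ has a top $\top_j$ and is a continuous dcpo. Their *restricted product* is
$$Z=\Big\{x\in\prod_jL_j:\ \operatorname{supp}x=\{j:x_j\ne\top_j\}\text{ is finite}\Big\},$$
ordered coordinatewise. Supports shrink as points increase. Nonempty joins and binary meets exist and are computed coordinatewise. Binary meets distribute over nonempty joins, because they do so in a chain.

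Write $x[j\mapsto a]$ for $x$ with its $j$th coordinate replaced by $a$. A *tail* of a directed set $E$ is a set $E\cap{\uparrow}e$ with $e\in E$. It is directed and has the same supremum as $E$.

**Lemma 7.** *$Z$ is sober.*

*Proof.* Let $C$ be an irreducible Scott-closed set and put $s=\bigvee C$. Fix $j$ and an element $a\ll s_j$ of $L_j$. The sets
$$U=\{x:a\ll x_j\},\qquad V=\{x:x[j\mapsto a]\notin C\}$$
are Scott open. Since $C$ is a lower set, $U\cap V\cap C=\varnothing$. The set $U$ meets $C$, because $s_j$ is the supremum of the chain $\{c_j:c\in C\}$. By irreducibility, $V$ misses $C$.

Taking the directed supremum over $a\ll s_j$ shows that $c[j\mapsto s_j]\in C$ for every $c\in C$. Any $c\in C$ differs from $s$ in only finitely many coordinates. Changing them one at a time gives $s\in C$, so $C={\downarrow}s$. ∎

**Lemma 8.** *Let $P=\bigcup_{i,n}P_{i,n}$, where $i$ ranges over a set of coordinates, $n\in\mathbb N$, and each $P_{i,n}$ is a sub-dcpo of $Z$. Assume the following.*

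1. *(Separation) Every point of $P_{i,n}$ has $i$ in its support, and is incomparable with every point of $P_{i,n'}$ for $n'\ne n$.*
2. *(Lifting) If $E\subseteq Z$ is directed, $p\in P$ and $p\le\bigvee E$, then $p$ is the supremum of a directed subset of $P\cap{\downarrow}E$.*
3. *(Density) Every $x\in Z$ lies in $\overline{P\cap{\downarrow}x}$.*

*Then $P$ is a proper 2-equable sub-dcpo of $Z$ with no greatest element.*

*Proof.* Let $E\subseteq P$ be directed and let $e\in E$. The tail above $e$ is covered by the finitely many sets $\bigcup_nP_{i,n}$ with $i\in\operatorname{supp}e$. So one of them contains a cofinal, hence directed, subset of $E$. By separation, this subset lies in a single $P_{i,n}$. Thus $\bigvee E\in P$, and $P$ is a sub-dcpo.

For $C\in\Gamma(P)$, put $G=\{x\in Z:P\cap{\downarrow}x\subseteq C\}$. This is a lower set with $G\cap P=C$. If $E\subseteq G$ is directed, then $P\cap{\downarrow}E\subseteq C$. By lifting, every $p\in P$ below $\bigvee E$ lies in $C$, so $\bigvee E\in G$. Thus $G$ is Scott closed, which proves (SC). Density is (SD), so $P$ is 2-equable by Lemma 1.

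The top of $Z$ has empty support, so it is not in $P$. By density it is the only upper bound of $P$. ∎

## 6. The countable frame

Consider the countable chain
$$T=\{m+1/n:\ m\in\mathbb N\cup\{0\},\ n\in\mathbb N\}\cup\{\infty\},$$
which contains $\mathbb N$. Each $T\cap(m,m+1]$ is a decreasing sequence. So every nonempty subset of $T$ with a finite upper bound has a greatest element. It follows that $T$ is a dcpo in which every element other than $\infty$ is compact.

Let $Z$ be the restricted product of copies of $T$ indexed by $\mathbb N\sqcup\mathbb N^2$. It is countable. Define
$$\boxed{P=\{x\in Z:\ x_{(j,m)}=n\ \text{ and }\ x_j=m+1/n\ \text{ for some }j,m,n\in\mathbb N\}.}$$

**Proof of Theorem C.** For fixed $j,m,n$, the two equations define a sub-dcpo $P_{(j,m),n}$. We check the hypotheses of Lemma 8.

*Separation.* The coordinate $x_{(j,m)}=n$ is finite. It strictly increases with $n$, while $x_j=m+1/n$ strictly decreases.

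*Lifting.* Let $p\in P_{(j,m),n}$ and $p\le\bigvee E$, with $E$ directed. The values $p_{(j,m)}$ and $p_j$ are compact. So for all $e$ in some tail of $E$, the point $p\wedge e$ agrees with $p$ in these two coordinates. These points lie in $P\cap{\downarrow}E$ and form a directed set with supremum $p$.

*Density.* Given $x$, choose $j$ such that $\operatorname{supp}x$ contains neither $j$ nor any $(j,m)$. For all $m,n\in\mathbb N$,
$$x[j\mapsto m,\ (j,m)\mapsto n]\ \le\ x[j\mapsto m+1/n,\ (j,m)\mapsto n]\ \in\ P\cap{\downarrow}x.$$
So $\overline{P\cap{\downarrow}x}$ contains the points on the left. Taking the supremum over $n$, it contains $x[j\mapsto m]$. Taking the supremum over $m$, it contains $x$.

By Lemma 8, $\Gamma(Z)\cong\Gamma(P)$, and the nonempty dcpo $P$ has no greatest element. Adjoin a new least element to each, obtaining $F=Z_\bot$ and $Q=P_\bot$.

The countable poset $F$ has all joins, and binary meets distribute over them, so $F$ is a frame. Its irreducible closed sets are $\{\bot\}$ and the sets $C\cup\{\bot\}$ with $C$ irreducible and closed in $Z$. So $F$ is sober by Lemma 7.

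Adjoining a least element to a dcpo adjoins a least element to its lattice of Scott-closed sets. Hence $\Gamma(F)\cong\Gamma(Q)$. Finally, $F$ has a greatest element and $Q$ does not. ∎

This proof uses only Lemmas 1, 7 and 8. It is therefore also a short, self-contained negative solution of the original Ho–Zhao problem.

## 7. The product

Let $K$ be the restricted product of copies of $\mathbb N\cup\{\infty\}$ indexed by $\mathbb N$. It is countable.

**Proof of Theorem D.** Each of $K$, $(0,1]$ and $Z=K\times(0,1]$ is a restricted product of chains. All three are sober by Lemma 7.

*The factors are $C_\sigma$-unique.* We apply Corollary 5. A nonempty sub-dcpo of $(0,1]$ has a greatest element, so its down-set is closed.

Let $S$ be a sub-dcpo of $K$. Since $K$ is countable, every directed subset has a cofinal nondecreasing sequence. So it suffices to consider $f_1\le f_2\le\cdots$ with $f_k\le s_k\in S$. All the $s_k$ are supported in the finite set $\operatorname{supp}f_1$. Every sequence in $\mathbb N\cup\{\infty\}$ has a nondecreasing subsequence, so $(s_k)$ has one too. Its supremum lies in $S$ and bounds every $f_k$. Thus ${\downarrow}S$ is Scott closed.

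*The countable sub-dcpo.* Define $h:K\to(\tfrac12,1]$ by
$$h(f)=1-\sum_{j\in\mathbb N}2^{-j-f(j)},\qquad\text{where }2^{-\infty}=0.$$
This map is strictly increasing. It is Scott continuous, since above any given point only a fixed finite set of terms can be nonzero. Let $(\theta_i)_{i\in\mathbb N}$ list the rationals in $(0,1)$, each infinitely often. Put
$$\boxed{P_{i,n}=\{(f,t)\in Z:\ f(i)=n\ \text{ and }\ t=\theta_i+2^{-n}h(f)\},\qquad P=\bigcup_{i,n\in\mathbb N}P_{i,n}.}$$
Each $P_{i,n}$ is a sub-dcpo because $h$ is Scott continuous, and $P$ is countable because $K$ is. We check the hypotheses of Lemma 8.

*Separation.* On $P_{i,n}$ we have $f(i)=n<\infty$ and $t-\theta_i\in(2^{-n-1},2^{-n}]$. So increasing $n$ strictly increases $f(i)$ and strictly decreases $t$.

*Lifting.* Let $p=(f,t)\in P_{i,n}$ and $p\le\bigvee E$, with $E$ directed. Passing to a tail, assume that $g(i)\ge n$ for all $(g,s)\in E$. Choose $k\notin\operatorname{supp}f$. The points
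$$u=f[k\mapsto m]\wedge g\qquad(m\in\mathbb N,\ (g,s)\in E)$$
form a directed set with supremum $f$. Each satisfies $u(i)=n$ and $u<f$. Hence the points $(u,\theta_i+2^{-n}h(u))$ form a directed subset of $P_{i,n}$ with supremum $p$.

Each such point has second coordinate strictly less than $t$, so some member of $E$ has a larger second coordinate. An upper bound in $E$ of that member and of $(g,s)$ lies above the point. Thus all these points lie in ${\downarrow}E$.

*Density.* Let $x=(f,t)$ and let $\theta\in(0,t)$ be rational. Choose $i\notin\operatorname{supp}f$ with $\theta_i=\theta$. For all large $n$,
$$(f[i\mapsto n],\ \theta)\ \le\ \big(f[i\mapsto n],\ \theta+2^{-n}h(f[i\mapsto n])\big)\ \in\ P\cap{\downarrow}x.$$
Taking the supremum of the left side over $n$ puts $(f,\theta)$ in $\overline{P\cap{\downarrow}x}$. Taking the supremum over $\theta$ puts $x$ there.

By Lemma 8, $P$ is a proper 2-equable sub-dcpo of $Z$. Since $P$ is countable and $Z$ is not, $Z$ is not $C_\sigma$-unique. ∎
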